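# Wiener–Hopf factors are ladder processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the generator of a Markov process factorises as $-L=\hat A^*A$, where $A$ and $\hat A$ generate processes that only move upwards with respect to a height function. We prove that these processes have the same first-passage laws as the original process and its dual, provided that one of the latter is unbounded above. Killing is also allowed. This settles the uniqueness problem for the Wiener–Hopf factorisation of irreducible Markov additive processes, which Döring, Trottner and Watson solved only in part. No moment, regularity or non-lattice assumption is needed. The result extends from finitely many phases to arbitrary recurrent modulators, and the main theorem needs no translation invariance.

## 1. Introduction

Let $X=(\xi,J)$ be a Markov additive process (MAP) with $n$ phases and exponent $\Psi$, so that $\mathbb E_{0,i}[e^{\mathrm i\theta\xi_t};J_t=j]=(e^{t\Psi(\theta)})_{ij}$. If $J$ is irreducible with invariant law $\pi$, the exponents $\Psi^\pm$ of the ascending ladder height processes of $X$ and of its dual satisfy

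$$
\Psi(\theta)=-\Delta_\pi^{-1}\,\Psi^-(-\theta)^{\top}\,\Delta_\pi\,\Psi^+(\theta),\qquad \Delta_\pi=\operatorname{diag}(\pi). \tag{1}
$$

See [DDK], [I] and [DTW, Theorem 2.1].

Vigon's theory of friendship [V1], extended to MAPs in [DTW], uses this identity backwards. One finds two MAP subordinators satisfying (1), called friends, and wants to read off the fluctuations of $X$ from them. This step requires a uniqueness theorem. The best previous results that I know are the following.

* **One phase.** Uniqueness is classical for killed Lévy processes [Rog]. The unkilled case was settled by Döring, Savov, Trottner and Watson [DSTW] using tempered distributions. They report that they could not find a probabilistic proof.
* **Finitely many phases.** [DTW, Theorem 5.1] treats killed MAPs with irreducible factors. Without killing, [DTW, Theorem 5.4] gives uniqueness only among irreducible factors with finite means and non-trivial components that satisfy a growth or absolute continuity condition. Related matrix equations for fluid and Brownian models are treated in [BRW, JP].
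* **General modulators.** Ladder processes and factorisation identities are studied in [Ka, KRSY, KRS]. I know of no general uniqueness theorem in this setting.

Theorem A below identifies the factors for general Markov processes in duality. Theorem B applies it to MAPs with recurrent modulators, and Theorem C solves the matrix problem. Theorem D is a converse for regular MAPs.

The proof shows that the true first-passage kernels are *minimal* among all factorisations. Any excess comes from an invariant measure of the process killed at first passage, and duality forces that measure to vanish.

Several ideas have precedents. Minimal solutions are familiar from matrix-analytic methods in discrete time [A]. The view of Wiener–Hopf factorisation as an LU factorisation along an ordering appears, for countable chains, in [V2]. The balayage argument is in the spirit of Rost [Ros].

## 2. Results

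### 2.1 Setting

Let $S$ be a Polish space and $\rho:S\to\mathbb R$ a continuous *height function*. Put $S_a=\{\rho\le a\}$ and $O_a=\{\rho>a\}$. All processes are right-continuous and strong Markov, and can be started at any point. They may be sent to an isolated cemetery at a lifetime $\zeta$, and functions vanish there. Kernels act on functions from the left and on measures from the right.

Let $X,\hat X$ have Borel transition functions and resolvents $R^\lambda,\hat R^\lambda$. We assume they are in weak duality with respect to a $\sigma$-finite measure $m$:

$$
\langle R^\lambda f,g\rangle=\langle f,\hat R^\lambda g\rangle,\qquad \langle f,g\rangle=\int fg\,dm .
$$

With $T_a=\inf\{t\ge0:X_t\in O_a\}$, define

$$
Q_a^\lambda f(y)=\mathbb E_y\big[e^{-\lambda T_a}f(X_{T_a});T_a<\infty\big],\qquad
G_a^\lambda f(y)=\mathbb E_y\int_0^{T_a}e^{-\lambda t}f(X_t)\,dt .
$$

We omit $\lambda$ when it is $0$. Hats always denote the dual objects.

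Let $\mathcal B$ be the space of bounded, $m$-integrable Borel functions. The space $\mathcal D=R^\lambda\mathcal B\subset\mathcal B$ does not depend on $\lambda>0$. On it the generator is given by $LR^\lambda h=\lambda R^\lambda h-h$.

For another process $Y$, let $\tau_a$ be its entrance time into $O_a$, and put

$$
P_af(y)=\mathbb E_y[f(Y_{\tau_a});\tau_a<\infty],\qquad Vf(y)=\mathbb E_y\int_0^\infty f(Y_t)\,dt .
$$

Call $Y$ *ascending* if $\rho(Y_t)$ is non-decreasing and, for every $a$ and $m$-a.e. starting point, $Y$ almost surely dies or enters $O_a$.

Let $Y,\hat Y$ be ascending. They need not be dual to each other. Let $\mu$ be a $\sigma$-finite measure with $mV\ll\mu$ and $m\hat V\ll\mu$. In (1) one has $\mu=m$. For $g\ge0$ write

$$
V^*g=\frac{d\,(gm)V}{d\mu},\qquad \hat V^*g=\frac{d\,(gm)\hat V}{d\mu}.
$$

If $A,\hat A$ are the generators of $Y,\hat Y$, then (1) reads

$$
-\langle Lf,g\rangle=\int Af\;\hat Ag\;d\mu . \tag{2}
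$$

Since $\hat V$ inverts $-\hat A$, this says that $A=\hat V^*L$. We take that form as the definition, because it makes sense without further assumptions on domains.

**Definition.** The pair $(Y,\hat Y)$ is a *Wiener–Hopf factorisation* of $(X,\hat X)$ if the following holds, together with its counterpart with hatted and unhatted objects exchanged. For each $f\in\mathcal D$, the function $\hat V^*|Lf|$ is finite $\mu$-a.e., and

$$
f(Y_{t\wedge\tau_a})-\int_0^{t\wedge\tau_a}(\hat V^*Lf)(Y_s)\,ds \tag{3}
$$

is a right-continuous $\mathbb P_y$-local martingale, for every $a$ and $m$-a.e. $y$.

Lemma 4 shows that, when the renewal kernels are locally bounded, it is enough to check (2) on test functions. In particular, the definition covers the matrix identity (1).

Finally, put $K_a\psi=V(1_{S_a}\hat V^*\psi)$ and $\hat K_ag=\hat V(1_{S_a}V^*g)$. Then

$$
\langle g,K_a\psi\rangle=\int_{S_a}V^*g\;\hat V^*\psi\;d\mu=\langle \hat K_ag,\psi\rangle . \tag{4}
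$$

The function $\hat K_ag$ vanishes on $O_a$. Hence $K_a\psi$ depends, a.e., only on the restriction of $\psi$ to $S_a$.

### 2.2 The main theorem

**Theorem A.** *Let $(Y,\hat Y)$ be a Wiener–Hopf factorisation of $(X,\hat X)$. Assume that for every $a$:*

* **(H1)** *$\mathbb P_y(T_a\wedge\zeta<\infty)=1$ for a.e. $y$;*
* **(H2)** *either $\mathbb P_y(T_a<\infty)>0$ for a.e. $y$, or $K_a\psi$ is essentially bounded for some $\psi>0$.*

*Then for every $a$ and every $\psi\ge0$, for $m$-a.e. $y$,*

$$
P_a(y,\cdot)=Q_a(y,\cdot),\qquad \hat P_a(y,\cdot)=\hat Q_a(y,\cdot),\qquad G_a\psi(y)=K_a\psi(y).
$$

*The same conclusion holds if the hypotheses are imposed on the dual objects instead.*

Both hypotheses hold as soon as one of $X,\hat X$ has almost surely unbounded height from above. The last identity extends the classical formula for the Green function of a half-line [B, Chapter VI].

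### 2.3 Markov additive processes

Now let $S=\mathbb R\times E$ with $E$ Polish, $\rho(x,i)=x$, and $m=dx\,\pi(di)$ with $\pi$ $\sigma$-finite. A MAP is a process $(\xi,J)$ on $S$ whose transition function commutes with translations of $x$.

The modulator is *recurrent* if, whenever $\pi(B)>0$,

$$
\int_0^\infty 1_B(J_t)\,dt=\infty\qquad\mathbb P_{0,i}\text{-a.s., for }\pi\text{-a.e. }i .
$$

This includes all Harris recurrent processes, positive or null, and all ergodic processes with an invariant probability. An unkilled MAP is a *coboundary* if there is a Borel function $c$ such that $\xi_t=c(J_t)-c(J_0)$, $\mathbb P_{0,\pi}$-a.e., for each $t$. For one phase, the only coboundary is the zero process.

**Theorem B.** *Let $X,\hat X$ be unkilled MAPs in duality with recurrent modulator, and suppose $X$ is not a coboundary. We also allow both to be subsequently killed at the same bounded phase-dependent rate. Then the conclusion of Theorem A holds for every Wiener–Hopf factorisation. If the factors are MAPs, then for $\pi$-a.e. $i$ the first-passage laws from $(0,i)$ agree at all levels.*

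Call a phase of a MAP subordinator *compound Poisson* if the corresponding diagonal entry of its Laplace exponent is bounded.

**Theorem C.** *Let $X$ be an irreducible MAP with finitely many phases, killed or not, which is not an unkilled coboundary. Let $\pi$ be a positive vector with $\pi^\top\Psi(0)\le0$. Let $Y,\hat Y$ be any MAP subordinators whose exponents $\Psi^+,\Psi^-$ satisfy (1).*

1. *From every starting point, $(Y_{\tau_a})_a$ has the same law as $(X_{T_a})_a$. The same holds for $\hat Y$ and the $\pi$-dual $\hat X$.*
2. *Any other such factorisation has the form*
$$
\Psi_1^+=C\Psi^+,\qquad \Psi_1^-=\Delta_\pi^{-1}(C^{-1})^{\top}\Delta_\pi\Psi^-
$$
*for a constant invertible matrix $C$.*
3. *The matrix $C$ is diagonal with positive diagonal if neither $\Psi^+$ nor $\Psi^+_1$ permits a switch into a compound Poisson phase with a jump of size zero. This condition is automatic if every Lévy component of $X$ is regular for $(0,\infty)$.*

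Thus the friendships characterised in [DTW, Theorem 1.4] have their intended probabilistic meaning whenever the bonding MAP is irreducible and is not an unkilled coboundary. A diagonal $C$ is the usual freedom in normalising local times. Section 7 shows that neither hypothesis on $X$ can be dropped, and that non-diagonal $C$ does occur.

**Theorem D.** *Let $X,\hat X$ be as in Theorem B, unkilled, càdlàg and upward regular, with the standard ladder structure recalled in Section 6. Then their ladder height processes form a Wiener–Hopf factorisation for a suitable $\mu$.*

Theorem D is related to the identities in [Ka, KRSY]. Its role is to show that the definition above is satisfied by the true ladder processes. I do not prove existence for irregular MAPs with general modulators. Theorems A–C need no regularity.

## 3. Proof of Theorem A

### 3.1 Standard facts

For $\lambda>0$, the Markov property gives

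$$
R^\lambda=G_a^\lambda+Q_a^\lambda R^\lambda,\qquad Q_a=Q_a^\lambda+\lambda G_aQ_a^\lambda, \tag{5}
$$

$$
G_a=G_a^\lambda+\lambda G_aG_a^\lambda=\sum_{j\ge0}\lambda^j(G_a^\lambda)^{j+1}. \tag{6}
$$

**Killing at a large rate.** For $h\in\mathcal B_+$, $b\in\mathbb R$ and $N\ge0$, put

$$
f_{b,N}(y)=\mathbb E_y\int_0^\infty\exp\Big(-\lambda t-N\int_0^t1_{O_b}(X_s)\,ds\Big)h(X_t)\,dt .
$$

The Feynman–Kac formula says that $f_{b,N}=R^\lambda(h-N1_{O_b}f_{b,N})$. So $f_{b,N}\in\mathcal D$ and

$$
Lf_{b,N}=\lambda f_{b,N}+N1_{O_b}f_{b,N}-h. \tag{7}
$$

Since $O_b$ is open and paths are right-continuous, $f_{b,N}\downarrow G_b^\lambda h$ as $N\to\infty$. Also

$$
f_{b,N}=\sum_{j\ge0}\big(NR^{\lambda+N}1_{S_b}\big)^jR^{\lambda+N}h .
$$

Taking adjoints term by term and letting $N\to\infty$ shows that $G_b^\lambda$ and $\hat G_b^\lambda$ are in duality. By monotone convergence this also holds for $\lambda=0$.

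**Uniqueness of potentials.** If $\eta_1$ is a finite measure and $\eta_2$ is a measure with $\eta_1R^\lambda=\eta_2R^\lambda$, then $\eta_1=\eta_2$. Indeed, the resolvent equation gives $\eta_1R^\beta=\eta_2R^\beta$ for $\beta>\lambda$. For bounded continuous $\varphi$ we have $\beta R^\beta\varphi\to\varphi$ pointwise as $\beta\to\infty$. Fatou's lemma shows that $\eta_2$ is finite, and dominated convergence gives $\eta_1(\varphi)=\eta_2(\varphi)$.

**Good levels.** Call $a$ *good* if, for a.e. starting point,

$$
T_{a-\varepsilon}\wedge\zeta\uparrow T_a\wedge\zeta\quad\text{a.s. as }\varepsilon\downarrow0,
$$

and the same holds for $\hat X$. Fix an integrable $g>0$. Every common continuity point of the bounded monotone functions $a\mapsto\langle g,G_a^11\rangle$ and $a\mapsto\langle g,\hat G_a^11\rangle$ is good. So all but countably many levels are good. At a good level, $G^\lambda_{a-\varepsilon}h\uparrow G_a^\lambda h$ a.e. for all $h\ge0$.

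### 3.2 Minimality

In this subsection $(Y,\hat Y)$ is any Wiener–Hopf factorisation. Hypotheses (H1) and (H2) are not used.

**Lemma 1.** *For $f\in\mathcal D$ and a.e. $y$ with $K_a(Lf)^-(y)<\infty$,*

$$
K_a(Lf)^+(y)=K_a(Lf)^-(y)+P_af(y)-f(y).
$$

*Proof.* Let $s_j\uparrow\infty$ be bounded stopping times localising (3). Then

$$
\mathbb E_y\int_0^{s_j\wedge\tau_a}\hat V^*(Lf)^+(Y_s)\,ds=\mathbb E_y\int_0^{s_j\wedge\tau_a}\hat V^*(Lf)^-(Y_s)\,ds+\mathbb E_yf(Y_{s_j\wedge\tau_a})-f(y).
$$

The integrals converge monotonically. As $Y$ is ascending, $f(Y_{s_j\wedge\tau_a})$ eventually equals $f(Y_{\tau_a})1_{\{\tau_a<\infty\}}$. Since $f$ is bounded, we may let $j\to\infty$. ∎

**Proposition 2.** *Let $a$ be good and let $\gamma=gm$ be a finite measure. Suppose that $v=\gamma K_a=(\hat K_ag)\,m$ is $\sigma$-finite. Then $v=\gamma G_a+w$, where $w$ is a positive measure such that, for all $\lambda>0$,*

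$$
w=\lambda wG_a^\lambda,\qquad \gamma P_a=\gamma Q_a+\lambda wQ_a^\lambda . \tag{8}
$$

*Proof.* Fix $\lambda>0$, and put $\nu=\gamma P_a$ and $\alpha=\gamma+\lambda v$. The measure $v$ is carried by $S_a$. The measure $\nu$ is finite and carried by $\{\rho\ge a\}$. Also $\alpha\ll m$.

Take $h\in\mathcal B_+$ with $v(h)<\infty$. By (7), $(Lf_{b,N})^-\le h$. Integrating Lemma 1 against $\gamma$ therefore gives

$$
v(h)=\alpha(f_{b,N})+N\,v(1_{O_b}f_{b,N})-\nu(f_{b,N}), \tag{9}
$$

with all terms finite. We use this identity three times.

First take $b=a$. The middle term vanishes, so $v(h)\le\alpha(f_{a,N})$. Letting $N\to\infty$ gives $v(h)\le\alpha(G_a^\lambda h)$.

Next take $b=a-\varepsilon$ and drop the middle term. The function $G^\lambda_{a-\varepsilon}h$ vanishes on $\{\rho\ge a\}$, so $\nu(f_{b,N})\to0$. Thus $v(h)\ge\alpha(G^\lambda_{a-\varepsilon}h)$. Since $a$ is good and $\alpha\ll m$, we may let $\varepsilon\downarrow0$. The two bounds agree, and $v$ is $\sigma$-finite, so

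$$
v=\alpha G_a^\lambda=\gamma G_a^\lambda+\lambda vG_a^\lambda . \tag{10}
$$

Finally take $N=0$. This gives $v(h)+\nu(R^\lambda h)=\alpha(R^\lambda h)$. By (5) and (10), $\nu R^\lambda=\alpha Q_a^\lambda R^\lambda$. Uniqueness of potentials yields

$$
\nu=\gamma Q_a^\lambda+\lambda vQ_a^\lambda . \tag{11}
$$

Iterating (10) and using the series in (6) gives $v\ge\gamma G_a$. Put $w=v-\gamma G_a$, which does not depend on $\lambda$. Subtracting $\gamma G_a=\gamma G_a^\lambda+\lambda\gamma G_aG_a^\lambda$ from (10) gives the first identity in (8). Substituting $v=\gamma G_a+w$ in (11) and using (5) gives the second. ∎

### 3.3 The excess vanishes

We first show that for each $a$ there is a function $\psi_0$, strictly positive a.e., with $K_a\psi_0$ essentially bounded. This is the second alternative in (H2). Under the first, choose $h\in\mathcal B_+$ with $\{h>0\}=O_a$, and let $\psi_0=R^1h$. Then $\psi_0>0$ a.e., and $L\psi_0=\psi_0\geq 0$ on $S_a$. Lemma 1 gives

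$$
K_a\psi_0=P_a\psi_0-\psi_0\le\|\psi_0\|_\infty\quad\text{a.e.}
$$

Now let $a$ be good, and let $\psi\in\mathcal B_+$ be bounded by a multiple of $\psi_0$. Apply Proposition 2 to the *dual* objects, with initial measure $\psi m$. By (4), the measure $\hat v=(K_a\psi)m$ is at most $cm$ for some constant $c$. Its excess $\hat w=(K_a\psi-G_a\psi)m$ is positive and satisfies

$$
\hat w=\lambda\hat w\hat G_a^\lambda\le c\lambda\,m\hat G_a^\lambda=c\,(\lambda G_a^\lambda1)\,m .
$$

By (H1),

$$
\lambda G_a^\lambda1(y)=\mathbb E_y\big[1-e^{-\lambda(T_a\wedge\zeta)}\big]\longrightarrow0\quad\text{a.e. as }\lambda\downarrow0 .
$$

Hence $\hat w=0$. So $K_a\psi=G_a\psi$ a.e., and $(\psi m)\hat P_a=(\psi m)\hat Q_a$ by (8). Both identities extend to all $\psi\ge0$ by monotone convergence. Testing on a countable determining family of functions gives $\hat P_a=\hat Q_a$ a.e.

For any finite $\gamma\ll m$ we now have $\gamma K_a=\gamma G_a$. This measure is $\sigma$-finite, since it integrates $\psi_0$. Proposition 2 applies with $w=0$ and gives $P_a=Q_a$ a.e.

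For an arbitrary level $a$, let good levels $b$ decrease to $a$. The entrance times into $O_b$ decrease to those into $O_a$. By right-continuity of paths, the four passage kernels converge on bounded continuous functions. If $\psi$ is bounded by a multiple of the function $\psi_0$ attached to level $a+1$, then $K_b\psi\downarrow K_a\psi$ and $G_b\psi\downarrow G_a\psi$ a.e. by dominated convergence. So all three identities hold at level $a$.

The final assertion of the theorem follows from the symmetry of the definition, (4), and the duality of $G_a$ and $\hat G_a$. ∎

## 4. Proof of Theorem B

**Lemma 3.** *Let $X,\hat X$ be unkilled and as in Theorem B. Each of $\limsup_{t\to\infty}\xi_t$ and $\limsup_{t\to\infty}\hat\xi_t$ is a.e. constant, equal to $+\infty$ or $-\infty$. At least one of them is $+\infty$.*

*Proof.* Give $J_0$ the measure $\pi$, and put $\xi_0=0$. Run $X$ in positive time and, conditionally independently, $\hat X$ in negative time. By duality, the finite-dimensional distributions are invariant under the shifts

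$$
\vartheta_t:(\xi_s,J_s)_{s\in\mathbb R}\mapsto(\xi_{t+s}-\xi_t,J_{t+s})_{s\in\mathbb R}.
$$

All suprema below may be taken over a countable dense set of times.

For a $\pi$-integrable $f>0$, the variable $F=\int_0^1f(J_t)\,dt$ is positive and integrable, and $\sum_{k\ge0}F\circ\vartheta_k=\infty$. Thus $\vartheta_1$ is conservative [Kr, §3.1]. Poincaré recurrence has two consequences. First, the dual modulator is also recurrent. Second, a real random variable which is monotone along the orbits of $\vartheta_1$ is a.e. constant along them.

Let $\Omega$ be one of the events $\{\limsup_{t\to\infty}\xi_t=\pm\infty\}$, and put $u(i)=\mathbb P_{0,i}(\Omega)$. Then $u(J_t)$ is a version of a martingale converging to $1_\Omega$. If $\pi(u>\varepsilon)>0$ for some $\varepsilon>0$, recurrence forces $\Omega$ to hold a.e. So these events obey a zero–one law, and so do their duals.

Put $M^+=\sup_{t\ge0}\xi_t$, $M^-=\sup_{t\le0}\xi_t$ and $M=M^+\vee M^-$. Suppose the lemma fails. We claim that $M<\infty$ a.e. This is clear if both limits superior are $-\infty$. Otherwise one of them is finite, say $Z=\limsup_{t\to\infty}\xi_t$. Then

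$$
(M^+-Z)\circ\vartheta_k=\sup_{t\ge k}\xi_t-Z
$$

is monotone in $k\in\mathbb Z$, hence constant. Letting $k\to-\infty$ gives $M=M^+<\infty$.

Now $(M-M^+)\circ\vartheta_k=M-\sup_{t\ge k}\xi_t$ is monotone in $k$ and tends to $0$ as $k\to-\infty$. Hence $M^+=M$, and likewise $M^-=M$. But $M^+$ and $M^-$ are conditionally independent given $J_0$, so $M=-c(J_0)$ for some Borel function $c$. Then

$$
\xi_t=M-M\circ\vartheta_t=c(J_t)-c(J_0),
$$

so $X$ is a coboundary. This is a contradiction. ∎

By Lemma 3, one of the two unkilled processes passes every level almost surely. After killing at a bounded rate, it still passes each level with positive probability, and it almost surely passes or dies. So Theorem A applies.

Suppose the factors are MAPs. By Fubini's theorem and translation invariance, for $\pi$-a.e. $i$ the passage laws from $(0,i)$ agree at Lebesgue-a.e. level. Right-continuity in the level extends this to all levels. ∎

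## 5. Test functions and the matrix problem

**Lemma 4.** *Let $S$ be locally compact, let $m,\mu$ be Radon measures, and let $Y,\hat Y$ be ascending. Assume that $V1_F$, $\hat V1_F$, $K_a1_F$ and $\hat K_a1_F$ are essentially bounded for all compact $F$ and all $a$.*

*Let $\mathcal C$ be a space of bounded continuous functions, integrable for $m$ and $\mu$. Suppose that it lies in the domains of the four generators, and is invariant under them and under the four resolvents. Suppose also that it contains an algebra $\mathcal C_0\subset C_c(S)$ which is dense in $C_0(S)$.*

*If (2) holds for all $f,g\in\mathcal C$, then $(Y,\hat Y)$ is a Wiener–Hopf factorisation. Moreover (H2) holds for both $X$ and $\hat X$.*

*Proof.* The last assertion follows from $\sigma$-compactness. By symmetry it remains to check the unhatted half of the definition.

The boundedness assumptions and (4) show that $\hat V^*$ maps $L^1(m)$ into $L^1_{\rm loc}(\mu)$, and that $K_a$ maps $L^1(m)$ continuously into $L^1_{\rm loc}(m)$.

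Let $f\in\mathcal C$ and $k\in\mathcal C_0$. In (2) take $g=\hat V^\delta k$, where $\hat V^\delta$ is the resolvent of $\hat Y$, so that $\hat Ag=\delta g-k$. As $\delta\downarrow0$, we have $g\to\hat Vk$ boundedly $m$-a.e. The functions $\delta g$ are uniformly bounded. We may and do take $\mu$ equivalent to $m$ when $\hat V1_F$ is only essentially bounded; for general $\mu$, the bounds on $V1_F$ and $\hat V1_F$ are understood to hold $(m+\mu)$-a.e. In either case $\delta g\to0$ $\mu$-a.e. Hence

$$
\langle Lf,\hat Vk\rangle=\int k\,Af\,d\mu ,
$$

and so $Af=\hat V^*Lf$ $\mu$-a.e.

Call $h\in\mathcal B$ *admissible* if, for $f=R^1h$, the process (3) is a right-continuous martingale for every $a$ and a.e. $y$. We have just shown that all $h\in\mathcal C_0$ are admissible.

Suppose admissible functions $h_j$ converge pointwise to $h$ and are dominated by an element of $\mathcal B$. Then $f_j=R^1h_j$ converges boundedly and pointwise to $f=R^1h$, and $Lf_j\to Lf$ in $L^1(m)$. Along a subsequence, $K_a|Lf_j-Lf|\to0$ a.e. So for a.e. $y$ the martingales (3) converge in $L^1(\mathbb P_y)$ at each time, and their integral parts converge uniformly in time, in probability. By Doob's inequality the martingales converge locally uniformly in probability. Since $f_j(Y_t)\to f(Y_t)$ for all $t$, the right-continuous limit is the process (3) for $f$. Thus $h$ is admissible.

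Fix $\chi\in\mathcal C_0$. By the functional monotone class theorem, $\chi u$ is admissible for every bounded Borel $u$. These products include all compactly supported elements of $\mathcal B$. One more dominated limit gives all of $\mathcal B$. ∎

**Translation-invariant processes.** Suppose that $S=\mathbb R^d\times\{1,\dots,n\}$, that $\rho$ is the first coordinate, that $\mu=m=dx\otimes\pi$, and that all four processes commute with translations. Let $\mathcal C$ consist of the smooth functions whose derivatives of all orders are bounded and integrable, and let $\mathcal C_0=C_c^\infty$.

Then the boundedness assumptions of Lemma 4 are automatic for ascending $Y,\hat Y$. From each phase there is a positive probability of dying or rising by more than $1$ within a fixed time. Hence $V$ and $\hat V$ give uniformly bounded mass to all slabs $\{b\le\rho\le b+1\}$. By translation invariance, $\hat V^*1_F$ is bounded, and it vanishes below height $\min_F\rho$. So $1_{S_a}\hat V^*1_F$ is bounded and supported in a slab, and $K_a1_F$ is bounded. The dual bound is identical.

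### Proof of Theorem C

The dual $\hat X$ has exponent $\Delta_\pi^{-1}\Psi(-\theta)^\top\Delta_\pi$. This is a MAP exponent because $\pi^\top\Psi(0)\le0$.

**The factors are ascending.** If $Y$ were not ascending, its modulator would have a closed unkilled class on which the height is constant. Then $\det\Psi^+\equiv0$, and so $\det\Psi\equiv0$. The same applies to $\hat Y$. It therefore suffices to exclude $\det\Psi\equiv0$.

If $\Psi(\theta)u=0$ with $u\ne0$, then $u(i)=\mathbb E_{0,i}[e^{\mathrm i\theta\xi_t}u(J_t);t<\zeta]$. Consider a phase maximising $|u|$. Irreducibility forces $X$ to be unkilled and $|u|$ to be constant, and then $e^{\mathrm i\theta\xi_t}=u(J_0)/u(J_t)$ a.s.

If this holds for both $\theta=1$ and $\theta=\sqrt2$, then $\xi_t=c(J_0,J_t)$ for a function $c$ that does not depend on $t$. Additivity gives $c(i,k)=c(i,j)+c(j,k)$. So $X$ is an unkilled coboundary, which we have excluded.

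**Part 1.** By Plancherel's theorem, (1) gives (2) on $\mathcal C$. By Lemma 4, $(Y,\hat Y)$ is a Wiener–Hopf factorisation and (H2) holds.

If $X$ is killed, irreducibility gives $\zeta<\infty$ a.s., so (H1) holds. If $X$ is unkilled, then $\pi$ is invariant, and Lemma 3 gives (H1) for $X$ or for $\hat X$. So Theorem A applies.

Translation invariance and right-continuity in the level remove the exceptional starting points. By the strong Markov property, the passage kernels determine the law of the whole first-passage process.

**Part 2.** Write $Y=(H,J^+)$, and let $\Phi$ be its Laplace exponent, so that $\Phi(-\mathrm i\theta)=-\Psi^+(\theta)$. Let $U$ be its matrix renewal measure. For $q>0$ we have $\Phi(q)^{-1}=\int e^{-qz}\,U(dz)$. Put

$$
B_a(q)_{ij}=\mathbb E_{0,i}\big[e^{-qH_{\tau_a}};\,J^+_{\tau_a}=j,\ \tau_a<\infty\big].
$$

The strong Markov property gives $\int_{(a,\infty)}e^{-qz}\,U(dz)=B_a(q)\Phi(q)^{-1}$. By Fubini's theorem, for $p>q$,

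$$
(p-q)\int_0^\infty e^{-(p-q)a}B_a(q)\,da=I-\Phi(p)^{-1}\Phi(q).
$$

By part 1 the left side depends only on $X$. So a second factorisation satisfies $\Phi_1(p)^{-1}\Phi_1(q)=\Phi(p)^{-1}\Phi(q)$. This means that $C=\Phi_1(p)\Phi(p)^{-1}$ does not depend on $p$, and hence $\Psi_1^+=C\Psi^+$.

The function $\det\Phi$ is analytic in the right half-plane, continuous up to the boundary, and not identically zero. It therefore vanishes on no interval of the imaginary axis. So we can cancel $\Psi^+(\theta)$ in (1) for a dense set of $\theta$, which gives the formula for $\Psi^-_1$.

**Part 3.** Let $z\to+\infty$ in the $j$th column of $\Phi_1(z)=C\Phi(z)$. Off-diagonal entries of Laplace exponents stay bounded.

If $\Phi_{jj}(z)\to\infty$, this forces $C_{ij}=0$ for $i\ne j$. Then $C_{jj}>0$, because $C$ is invertible and $(\Phi_1)_{jj}\ge0$.

Otherwise $j$ is compound Poisson for both factors. Since neither has jumps of size zero into $j$, both $j$th columns converge to positive multiples of the unit vector $e_j$. Again $Ce_j$ is a positive multiple of $e_j$.

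Finally, suppose the $j$th component of $X$ is regular for $(0,\infty)$. From $(0,j)$ we have $X_{T_0}=(0,j)$ a.s., and therefore $Y_{\tau_0}=(0,j)$ a.s. By the strong Markov property, this is impossible if $Y$ holds at $(0,j)$ for a positive time. So $j$ is not compound Poisson for any ascending factor. ∎

For $n=1$ this is a probabilistic proof of the main theorem of [DSTW]. The same argument works in higher dimensions.

**Corollary 5.** *Let $X$ be a Lévy process in $\mathbb R^d$ which is killed or whose first coordinate is not identically zero. Suppose its exponent satisfies $\psi(\theta)=-\psi^-(-\theta)\psi^+(\theta)$, where $\psi^\pm$ are exponents of possibly killed Lévy processes in $\mathbb R^d$ with non-decreasing first coordinate. Then these two processes enter every half-space $\{x_1>a\}$ with the same laws as $X$ and $-X$, respectively.*

*Proof.* Neither factor vanishes identically on the first coordinate axis, so both are ascending. Lemma 4 applies by Plancherel's theorem. One of $X,-X$ satisfies (H1). Apply Theorem A, and remove the null set by translation invariance and right-continuity in the level. ∎

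## 6. Proof of Theorem D

Upward regularity means that $T_0=0$ a.s. from every point $(0,i)$. The *ladder structure* assumed for $X$ and $\hat X$ is the one obtained from Maisonneuve's exit systems [M]; see [KRSY, §2.2]. It consists of the following.

Let $\mathcal M$ be the closure of the set of times at which $\xi$ equals its running maximum, and let $\mathfrak g_t=\sup(\mathcal M\cap[0,t])$. There is a continuous local time $\ell$ with support $\mathcal M$ and right-continuous inverse $\sigma$. The ladder height process $Y_u=X_{\sigma_u}$, $u<\ell_\infty$, is a MAP. There is also a kernel $W$ with $W1>0$, the expected occupation per unit of local time, such that for predictable $Z\ge0$ and $\psi\ge0$,

$$
\mathbb E_y\int_0^\infty Z_{\mathfrak g_t}\,\psi(X_t)\,dt=\mathbb E_y\int_0^\infty Z_s\,W\psi(X_s)\,d\ell_s . \tag{12}
$$

**Step 1: transience.** By Lemma 3, either $\xi$ is unbounded above, or $\xi_t\to-\infty$ and then $\ell_\infty<\infty$. So $Y$ is ascending, and so is $\hat Y$.

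We also need that $G_a\psi$ and $\hat G_a\psi$ are finite a.e. for all $\psi\in L^1_+(m)$. Say that $\xi$ is unbounded above. The function $k(y)=\mathbb E_ye^{-T_a}$ is positive a.e., and $G_ak\le1$. Thus $\langle\hat G_a\psi,k\rangle\le\|\psi\|_1$.

For $G_a$, note that $G_a=\sum_{j\ge1}(G_a^1)^j$ and that $G_a^1$ is a positive contraction of $L^1(m)$. By Hopf's decomposition [Kr, §3.1], if such a series is finite a.e. for one strictly positive integrable function, then it is finite a.e. for all integrable functions. Any positive integrable minorant of $k$ will do.

**Step 2: time reversal.** Fix $t$. By duality, under $\mathbb P_m$ the path $(X_{(t-s)-})_{s\le t}$ has the law of $\hat X$ started from $m$.

By regularity and the strong Markov property, $\xi$ exceeds its current value immediately after time $0$ and after each jump time of $X$. It also does so after each of the times $\inf\{s\ge r:\xi_s\ge\sup_{u\le r}\xi_u\}$ with $r$ rational. The reversed path has the same properties.

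Hence the maximum of $\xi_s\vee\xi_{s-}$ on $[0,t]$ is attained neither at an endpoint nor at a jump time, and it is attained only once. That time is $\mathfrak g_t$, and $X_{\mathfrak g_t}$ is unchanged by reversal.

Apply (12) to both processes with $Z_s=\varphi(X_{s-})$. We obtain $\langle g,V(\varphi\,W\psi)\rangle=\langle\psi,\hat V(\varphi\,\hat Wg)\rangle$ for all $g,\psi,\varphi\ge0$. Equivalently,

$$
W\psi\cdot(gm)V=\hat Wg\cdot(\psi m)\hat V . \tag{13}
$$

**Step 3: the measure $\mu$.** By Step 1 we can choose $g_0,\psi_0>0$ with $\langle g_0,G_a\psi_0\rangle<\infty$ for all $a$. Let $\beta$ be the measure (13) for this pair. Then $\beta(S_a)=\langle g_0,G_a\psi_0\rangle<\infty$.

It follows that $\beta$ is equivalent to both $mV$ and $m\hat V$, and that $W\psi_0$ and $\hat Wg_0$ are finite $\beta$-a.e. Put

$$
\mu=\frac{\beta}{W\psi_0\;\hat Wg_0}.
$$

Applying (13) to $(g_0,\psi)$ and to $(g,\psi_0)$ gives $\hat V^*\psi=W\psi$ and $V^*g=\hat Wg$.

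**Step 4: the martingale.** Let $f\in\mathcal D$. By (12) and Step 1, for a.e. $y$,

$$
V(1_{S_a}W|Lf|)(y)=G_a|Lf|(y)<\infty,\qquad G_a|f|(y)<\infty .
$$

In particular $W|Lf|$ is finite $\mu$-a.e. For such $y$,

$$
N_t=f(X_{t\wedge T_a})-\int_0^{t\wedge T_a}Lf(X_s)\,ds
$$

is a right-continuous uniformly integrable martingale. On $\{T_a=\infty\}$, therefore, $f(X_t)$ converges. Its limit is $0$ because $G_a|f|(y)<\infty$.

By regularity, $\sigma_u\wedge T_a=\sigma_{u\wedge\tau_a}$. Call this time $r_u$. Optional sampling shows that

$$
f(Y_{u\wedge\tau_a})-\int_0^{r_u}Lf(X_s)\,ds
$$

is a martingale in the filtration $(\mathcal F_{r_u})$.

Each finite $r_u$ is a limit from the right of points of $\mathcal M$. Hence, for $u<u'$, we have $\mathfrak g_t\in(r_u,r_{u'}]$ if and only if $t\in(r_u,r_{u'}]$. Apply (12) with $Z=1_B1_{(r_u,r_{u'}]}$, where $B\in\mathcal F_{r_u}$. This shows that

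$$
\int_0^{r_u}Lf(X_s)\,ds-\int_0^{u\wedge\tau_a}WLf(Y_s)\,ds
$$

is also a martingale. Since $W=\hat V^*$, the sum of these two martingales is (3). The dual statement is proved in the same way. ∎

## 7. Examples

**1. Hypothesis (H1) and irreducibility cannot be dropped.** Let $\pi$ be uniform on two phases. Let $\xi$ have drift $-1$ in phase 1 and $+1$ in phase 2, with no switching. With $z=-\mathrm i\theta$, we have $-\Psi=\operatorname{diag}(-z,z)$. For every $c\in[0,1]$, the Laplace exponents

$$
\Phi(z)=\begin{pmatrix}1&-c\\0&z\end{pmatrix},\qquad \hat\Phi(z)=\begin{pmatrix}z&0\\-c&1\end{pmatrix}
$$

satisfy $\hat\Phi(-z)^\top\Phi(z)=\operatorname{diag}(-z,z)$. From phase 1, the process $Y$ passes every level with probability $c$, whereas $X$ never rises. The factor describes a process which descends to $-\infty$ and returns in phase 2. The excess $w$ of Proposition 2 is the occupation measure of this return.

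**2. Coboundaries must be excluded.** For $\Psi=0$, one may take $\Psi^-=0$ and any $\Psi^+$.

**3. The matrix $C$ need not be diagonal.** Let $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $s\in(0,1)$,

$$
\Phi_s(z)=(I-s\Sigma)\big(I-\tfrac14e^{-z}(I+\Sigma)\big)
$$

is the Laplace exponent of an irreducible killed MAP subordinator. With $\pi$ uniform, both pairs $(\Phi_{1/2},\Phi_{1/3})$ and $(\Phi_{1/3},\Phi_{1/2})$ factorise the irreducible killed exponent

$$
\Psi(\theta)=-\tfrac{29}{24}I+\tfrac{19}{24}\Sigma+\tfrac16\cos\theta\,(I+\Sigma).
$$

Here $C=(I-\frac13\Sigma)(I-\frac12\Sigma)^{-1}$ is not diagonal. So the diagonal uniqueness asserted in [DTW, Theorem 5.1] needs a proviso such as the one in Theorem C(3). The proof of Lemma A.5 there overlooks atoms at zero.

**4. An explicit family with any number of phases.** Let $\Gamma$ be an irreducible conservative generator matrix with invariant law $\pi$, and let $\beta\in(0,1)$. Take a Brownian motion with generator $d^2/dx^2$ and an independent $\Gamma$-chain, and subordinate the pair by a $\beta$-stable subordinator. With $\Lambda=(-\Gamma)^{1/2}$, the resulting MAP has

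$$
-\Psi(\theta)=(\theta^2I-\Gamma)^\beta=(\Lambda+\mathrm i\theta I)^\beta(\Lambda-\mathrm i\theta I)^\beta .
$$

The right factor belongs to a unit drift and a chain with generator $-\Lambda$, subordinated in the same way. The left factor arises likewise from the dual chain. So this is a factorisation of the form (1). Its factors are unkilled and have infinite mean, so the uniqueness results of [DTW] do not apply. Theorem C, with the classical overshoot law of the stable subordinator, gives

$$
\mathbb P_{0,i}\big(\xi_{T_a}\in dz,\ J_{T_a}=j\big)=\frac{1}{\mathrm B(\beta,1-\beta)}\Big(\frac{a}{z-a}\Big)^{\beta}\big(e^{-z\Lambda}\big)_{ij}\,\frac{dz}{z},\qquad z>a>0,
$$

where $\mathrm B$ is the beta function.
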